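\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algo}{Procedure}[section]
\newcommand{\mP}{\mathbb P}
\newcommand{\mE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}

\title{Simultaneous directional inference under arbitrary Gaussian dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study post-hoc lower bounds on the numbers of positive and negative means, simultaneously over all subsets, when $n$ normal statistics have an unknown correlation matrix. We prove that directional closed testing with Simes' local test at level $\alpha$ gives a wrong bound with probability at most $\alpha+C\alpha^{13/12}$. The constant is absolute, and there is no restriction on $n$, on the means, or on the correlations. The same bound follows for the directional familywise error rate of the procedures of Hommel and Hochberg. If zero counts as non-positive and the correlations stay away from $\pm1$, the error probability is at most $\alpha/2$ to first order, again uniformly in $n$, so the level can be doubled. Both leading constants are sharp. In contrast, partitioning with tests that condition on the observed signs can exceed its level by an unbounded factor.
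\end{abstract}

\section{Introduction}

Let $X=\theta+Z$, where $\theta\in\mathbb R^n$ is unknown and $Z$ is centered Gaussian with an unknown, possibly singular, correlation matrix $\Sigma=(\rho_{ij})$ and unit variances. For $\cI\subseteq[n]$, let $n^+(\cI)$, $n^-(\cI)$ and $n^0(\cI)$ count the positive, negative and zero parameters in $\cI$. The aim is to report bounds for which
\begin{equation}\label{eq-goal}
n^+(\cI)\ge\ell^+(\cI)\quad\text{and}\quad n^-(\cI)\ge\ell^-(\cI)\qquad\text{for all }\cI
\end{equation}
holds with high probability. Sometimes a weaker statement is enough:
\begin{equation}\label{eq-goal2}
n^+(\cI)\ge\ell^+(\cI)\quad\text{and}\quad n^-(\cI)+n^0(\cI)\ge\ell^-(\cI)\qquad\text{for all }\cI.
\end{equation}

Heller and Solari (2023) introduced directional closed testing (DCT) for \eqref{eq-goal}, and partitioning with adaptive local tests (AP) for \eqref{eq-goal2}. Their proofs condition on the observed signs. This works for independent statistics, and for statistics linked only by a pooled variance estimate. They left general dependence as an open problem.

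The problem matters because post-hoc bounds are mostly used with dependent data. In neuroimaging, closed testing with Simes' test is applied to more than $10^5$ correlated statistics, under the name all-resolutions inference (Rosenblatt et al., 2018). We ask whether its two-sided version may be given a directional reading.

\subsection{Existing results under dependence}

There are two separate obstacles.

The first concerns directions. Closed testing relaxes its thresholds as hypotheses are rejected, and correct rejections may tend to occur just when another estimate has the wrong sign. Under independence and suitable total positivity assumptions, Shaffer (1980) and Finner (1999) showed that the directional familywise error rate (dFWER) is nevertheless controlled. Guo and Romano (2015) treated some special dependence structures with modified procedures. Grandhi et al.\ (2016) list the dependent case as open for the procedures of Holm and Hochberg, and Westfall et al.\ (2013) examined closed tests by simulation.

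The second obstacle is present even at $\theta=0$: it is not known whether Simes' test has level $\alpha$ for two-sided Gaussian $p$-values. It does under positive dependence conditions (Sarkar, 1998). For each fixed $n$, Zhang (2026) proved it at sufficiently small levels, and Lyu and Wang (2026) proved that the one-sided test has worst-case size $\alpha(1+o(1))$. For unrestricted $n$ and $\Sigma$, the best bound we know of is $e\alpha$, due to Wei (2026), who also obtained the leading constant one when every coordinate contains enough independent noise. These results do not cover sign errors. Nor is the extension to nonzero means a formality. The Benjamini--Hochberg procedure uses the same thresholds, and its worst-case false discovery rate in this model exceeds its level by an unbounded factor (Dobriban, 2026; Lei, 2026).

\subsection{An overview of the results}

Table \ref{tab} summarizes the results. The main one is Theorem \ref{thm-main}. Its proof reduces an arbitrary configuration of means to a boundary crossing problem for a centered Gaussian vector, with no loss at first order.

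\begin{table}[h]
\centering
\caption{\label{tab}Worst-case probability of a wrong bound at nominal level $\alpha$. The supremum is over $n$, $\theta$ and the stated $\Sigma$. Asymptotic statements refer to $\alpha\to0$.}
\small
\begin{tabular}{llll}
\hline
Procedure & Goal & Correlations & Error probability\\
\hline
DCT, Simes & \eqref{eq-goal} & arbitrary & $\alpha(1+o(1))$\\
DCT, Fisher or modified Simes & \eqref{eq-goal} & arbitrary & at least $1/e$\\
AP & \eqref{eq-goal2} & arbitrary & not $O(\alpha)$\\
DCT, Simes & \eqref{eq-goal2} & $|\rho_{ij}|\le r<1$ & $\frac\alpha2(1+o(1))$\\
DCT, any monotone local tests & \eqref{eq-goal2} & $\Sigma=I$ & at most $\frac\alpha2(1+\alpha)$\\
\hline
\end{tabular}
\end{table}

The bounds under dependence hold for every finite $n$ and every $\alpha$, but they have a remainder term whose constant we have not computed. We therefore do not prove exact control at the nominal level, and we give no numerical guarantee at $\alpha=0.05$. All proofs are in Appendix \ref{app}.

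\section{Background on closed testing with Simes' test}

Let $Q$ be the standard normal upper tail probability, and let $x_i=2Q(|X_i|)$ be the two-sided $p$-values.

\begin{algo}[DCT with Simes' test]\label{proc} $ $
\begin{enumerate}
\item For nonempty $\cJ\subseteq[n]$, set $\phi_\cJ=1$ if, for some $k\ge1$, at least $k$ of the $x_i$, $i\in\cJ$, are at most $k\alpha/|\cJ|$. Otherwise, and for $\cJ=\emptyset$, set $\phi_\cJ=0$.
\item Let $\bar\phi_\cJ=\min\{\phi_{\cJ'}:\cJ'\supseteq\cJ\}$ and $\ell(\cI)=\min\{|\cI\setminus\cJ|:\cJ\subseteq\cI,\ \bar\phi_\cJ=0\}$.
\item Report $\ell^+(\cI)=\ell(\{i\in\cI:X_i>0\})$ and $\ell^-(\cI)=\ell(\{i\in\cI:X_i<0\})$.
\end{enumerate}
\end{algo}

The bound $\ell$ is that of Goeman and Solari (2011). It can be computed in linear time after sorting (Goeman et al., 2019), and it does not use $\Sigma$. The indices with $\ell(\{i\})=1$ are the rejections of Hommel's (1988) procedure, which include those of Hochberg's and Holm's.

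Let $\cW=\{i:\theta_iX_i\le0\}$ be the set on which the observed sign is wrong. If $\bar\phi_\cW=0$, then $\bar\phi_{\cW\cap\cI}=0$ for every $\cI$, and so
\begin{equation}\label{eq-correct}
\ell(\cI)\le|\cI\setminus\cW|\qquad\text{for all }\cI.
\end{equation}
This implies \eqref{eq-goal}. It also says that $\ell(\cI)$ bounds from below the number of correct signs in a set that mixes both directions. In the same way, \eqref{eq-goal2} holds whenever $\bar\phi_{\cW'}=0$, where
\[
\cW'=\{i:\theta_i>0,\ X_i<0\}\cup\{i:\theta_i\le0,\ X_i>0\}.
\]

\section{Directional closed testing with dependent statistics}

\begin{theorem}\label{thm-main}
There is an absolute constant $C$ such that, for all $n$, $\theta$, $\Sigma$ and $\alpha\in(0,1)$, Procedure \ref{proc} satisfies
\[
\mP(\bar\phi_\cW=1)\le\alpha+C\alpha^{13/12}.
\]
Hence \eqref{eq-goal} and \eqref{eq-correct} hold with probability at least $1-\alpha-C\alpha^{13/12}$, and the dFWER of the procedures of Hommel, Hochberg and Holm is at most $\alpha+C\alpha^{13/12}$.
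\end{theorem}

The leading term is attained at $n=1$, $\theta=0$. Running the procedure at level $\alpha/(1+C\alpha^{1/12})$ gives confidence at least $1-\alpha$. Thus unknown dependence and directional conclusions together cost a factor that tends to one with $\alpha$, however many statistics there are.

\subsection{The reduction to centered statistics}

The proof starts from a set $\cJ\supseteq\cW$, obtained by discarding the statistics that are significant in the correct direction. Both the members and the size of $\cJ$ depend on the data. To handle this, we list the indices in random order and look at the first one that belongs to $\cJ$. This device is familiar from the proof of the Caro--Wei bound in graph theory (Alon and Spencer, 2016).

The first member of $\cJ$ could be anywhere in the list. We show, however, that up to negligible terms only two one-sided statistics can produce an error, and that they are determined by the list alone. Averaging over the list then gives nonrandom weights, to which the following auxiliary result applies.

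For a centered Gaussian vector $Y$ with variances at most one, and weights $w_j\ge0$ with $\sum_jw_j\le1$, define the \emph{exceedance process}
\[
S(b)=\frac{\sum_jw_j\one\{Y_j\ge b\}}{Q(b)},\qquad S^*=\sup_{b\ge1}S(b).
\]

\begin{proposition}\label{prop-cross}
There is an absolute constant $C$ such that every exceedance process satisfies $\mP(S^*\ge\lambda)\le\lambda^{-1}(1+C\lambda^{-1/12})$ for all $\lambda\ge1$.
\end{proposition}

\subsection{The role of the assumptions}

Heller and Solari also combine $p$-values by Fisher's method and by a modified Simes method. For $d>2$ values the latter rejects when $\min_k2(1+\#\{i:x_i>1/2\})x_{(k)}/k\le\alpha$. Neither can replace Simes' test in Theorem \ref{thm-main}, and joint normality cannot be dropped.

\begin{proposition}\label{prop-limits}
Fix $\alpha\in(0,1)$.

(a) For DCT with Fisher's or the modified Simes test, the supremum over $n,\theta,\Sigma$ of the probability that \eqref{eq-goal} fails is at least $1/e$ or $1/2$, respectively.

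(b) If only the marginal laws $X_i\sim N(\theta_i,1)$ are assumed, the corresponding supremum for Procedure \ref{proc} is one.
\end{proposition}

\section{Inference on positive and non-positive parameters}

\subsection{Conditioning on the signs is not robust}

AP tests each orthant by combining the $x_i$ whose observed signs contradict it. Unlike DCT, it does not require larger sets to be rejected as well. Under dependence this difference is decisive.

\begin{proposition}\label{prop-AP}
Let $n\ge2$ and $\rho_{ij}=\rho\in(-1/(n-1),0)$ for $i\ne j$. Use AP with any combining function that leaves a single $p$-value unchanged. Then
\[
\liminf_{\alpha\to0}\ \alpha^{-1}\sup_\theta\mP\big(\eqref{eq-goal2}\text{ fails}\big)\ge n/2 .
\]
\end{proposition}

\subsection{Doubling the level}

The weaker goal \eqref{eq-goal2} can be exploited in another way. For one parameter, a two-sided test at level $\alpha$ makes a sign error with probability at most $\alpha/2$ (Jones and Tukey, 2000). Shaffer (2002) showed that this rule does not carry over exactly to multiple testing. Guo and Romano (2015) recovered almost the full factor of two for a Holm-type procedure with independent statistics. The factor is in fact available for all post-hoc bounds at once, and under dependence.

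\begin{theorem}\label{thm-half}
For each $r\in[0,1)$ there are $C_r,\kappa_r>0$ with the following property. If $|\rho_{ij}|\le r$ for all $i\ne j$, then for all $n$, $\theta$ and $\alpha$, Procedure \ref{proc} satisfies
\[
\mP\big(\eqref{eq-goal2}\text{ fails}\big)\le\mP(\bar\phi_{\cW'}=1)\le\frac\alpha2+C_r\alpha^{1+\kappa_r}.
\]
\end{theorem}

The case $n=1$ shows that the constant $1/2$ is sharp. The restriction $r<1$ is needed: if $n=2$, $\theta=0$ and $X_2=-X_1$, the error probability is $\alpha$.

Under independence there is an explicit bound, valid for other local tests too.

\begin{proposition}\label{prop-indep}
Let $\Sigma=I$. In Procedure \ref{proc}, let each $\phi_\cJ$ be any nonincreasing function of $(x_i)_{i\in\cJ}$ that has level $\alpha$ for independent uniform $p$-values. Then $\mP(\bar\phi_{\cW'}=1)\le\alpha(1+\alpha)/2$.
\end{proposition}

For example, any such closed testing procedure run at level $0.0916$ gives \eqref{eq-goal2} with $95\%$ confidence.

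\section{Concluding remarks}

Among the procedures considered here, DCT with Simes' test is the one that tolerates unknown Gaussian dependence. It does so without modification, to first order in $\alpha$.

The remainder in Theorem \ref{thm-main} is a limitation. Removing it would in particular prove the two-sided Gaussian Simes inequality, which is open. We made no attempt to optimize the exponent $13/12$, and a version with small explicit constants would be of practical value.

We also assumed known marginal variances. The proofs use Gaussian regression and Gaussian shifts, and they do not apply as they stand to $t$ statistics.

\appendix
\section{Proofs}\label{app}

The letter $C$ denotes absolute constants that may change from line to line. Let $\varphi$ be the standard normal density and $\mu=\varphi/Q$. We use that $\mu$ is increasing and that, for $b>0$ and $d\ge0$,
\[
b\le\mu(b)\le b+1/b,\qquad Q(b+d)\le e^{-bd}Q(b),\qquad Q(b)\le e^{-b^2/2}.
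\]
We also use two classical results.
\begin{itemize}
\item \emph{Anderson's (1955) theorem.} If $Y$ is centered Gaussian and $K=-K$ is convex, then $\mP(Y+yv\in K)$ is even in $y$ and nonincreasing in $|y|$, for every vector $v$.
\item \emph{The Gaussian Poincar\'e inequality.} If $\Gamma$ is a standard Gaussian vector and $f$ is smooth, then $\operatorname{Var}f(\Gamma)\le\mE|\nabla f(\Gamma)|^2$.
\end{itemize}
It suffices to prove the two theorems for small $\alpha$, and Proposition \ref{prop-cross} for large $\lambda$, since the constants can then be enlarged. Throughout, $c$ is defined by $2Q(c)=\alpha$, so that $e^{-c^2/2}\le Cc\alpha$. For a function $G$ on $[c,\infty)$ we write $G^*=\sup_{b\ge c}G(b)/Q(b)$.

We first deduce the two theorems from Proposition \ref{prop-cross}. That proposition is proved independently in \S~\ref{app-cross}.

\subsection{Two lemmas on wrong signs}

Let $\sigma_u$ be the $u$th column of $\Sigma$.

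\begin{lemma}\label{lem-shift}
Let $b\ge c$ and $d\ge0$, and let $\mathcal U$ be an ordered set of indices with $\theta_u\ge d$ for $u\in\mathcal U$. Put
\[
A_u=\{y\in\mathbb R^n:\ y_u\le-b,\ \ y_v\ge c\text{ for all }v\in\mathcal U\text{ before }u\}.
\]
Then for every Borel set $B$,
\[
\sum_{u\in\mathcal U}\mP(X\in A_u,\ X+b\sigma_u\in B)\le(1+b/c)\,e^{-b^2/2-db}\,\mP(X\in B).
\]
\end{lemma}

\begin{proof}
The law of $X+b\sigma_u$ has density $e^{bZ_u-b^2/2}$ with respect to that of $X$. So the $u$th term equals
\[
\mE\big[e^{bZ_u-b^2/2};\ X-b\sigma_u\in A_u,\ X\in B\big].
\]
On this event $X_u\le0$, and hence $Z_u\le-d$.

It remains to bound the number $m$ of indices $u$ with $X-b\sigma_u\in A_u$. If $v$ and $u$ are two of them and $v$ comes first, then $X_v\le0$ and $X_v-b\rho_{uv}\ge c$. Thus $\rho_{uv}\le-c/b$. The variance of the sum of the corresponding $m$ coordinates is nonnegative, so $m-m(m-1)c/b\ge0$. That is, $m\le1+b/c$.
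\end{proof}

\begin{lemma}\label{lem-sum}
Let $0<\delta\le1/10$ and $c\ge1$. Let $G\ge0$ be a random nonincreasing function with $\mE G(b)\le2(1+b/c)e^{-b^2/2-\delta cb}$ for all $b\ge c$. Then $\mE G^*\le C_\delta\,\alpha^{1.9\delta}$.
\end{lemma}

\begin{proof}
Define $b_k$ by $Q(b_k)=2^{-k}Q(c)$, $k\ge0$. Then $G^*\le2\sum_kG(b_k)/Q(b_k)$, and the $k$th term has mean at most $C(b_k^2/c)e^{-\delta cb_k}$. An interval $[y,y+1]$ with $y\ge1$ contains at most $Cy$ of the $b_k$. Hence
\[
\mE G^*\le C_\delta c^2e^{-\delta c^2}\le C_\delta c^2(c\alpha)^{2\delta}\le C_\delta\alpha^{1.9\delta}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

Changing the signs of some coordinates alters $\Sigma$ but not $\cW$ or the $p$-values. So assume $\theta_i\ge0$ for all $i$. Let
\[
\cJ=\{i:\theta_i=0\text{ or }X_i<c\}\supseteq\cW,\qquad G(b)=\frac{\#\{i\in\cJ:|X_i|\ge b\}}{|\cJ|},
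\]
with $G=0$ if $\cJ$ is empty. If $\bar\phi_\cW=1$ then $\phi_\cJ=1$. Taking $b$ with $2Q(b)=k\alpha/|\cJ|$, where $k$ is a rank at which Simes' test rejects, gives
\begin{equation}\label{eq-G}
G^*\ge2/\alpha .
\end{equation}
Note that if $i\in\cJ$, $\theta_i>0$ and $|X_i|\ge b\ge c$, then $Z_i\le X_i\le-b$.

\paragraph{Step 1: a random order.}
List $[n]$ in uniformly random order, independently of $X$, and let $U$ be the first element of $\cJ$. Then $G(b)=\mP(|X_U|\ge b\mid X)$. Every index $i$ before $U$ has $\theta_i>0$ and $X_i\ge c$.

Call $i$ \emph{null} if $\theta_i=0$, \emph{weak} if $0<\theta_i\le c/10$, and \emph{strong} otherwise. Let $I$ be the first index that is not strong. If $I$ is weak, let $K$ be the first later index that is either null, or weak with $\rho_{IK}<1/4$. Either index may fail to exist. Both depend on the list only.

Let $E$ be the event that $I$ and $K$ exist and both precede $U$. On $E$ both are weak and $Z_I,Z_K\ge0.9c$. Given the list, $Z_I+Z_K$ has variance at most $5/2$, so
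\begin{equation}\label{eq-E}
\mP(E)\le e^{-(1.8c)^2/5}\le C\alpha^{1.29}.
\end{equation}
Given $X$, the event $E$ is determined by the part of the list before $U$, and that part is independent of the value of $U$. Therefore
\begin{equation}\label{eq-indep}
\{1-\mP(E\mid X)\}\,G(b)=\mP(|X_U|\ge b,\ E^c\mid X).
\end{equation}

\paragraph{Step 2: the possible errors.}
Let $s_{ij}=1$ if $\rho_{ij}\ge0$ and $s_{ij}=-1$ otherwise. If $|X_U|\ge b\ge c$ and $E$ fails, then one of the following holds.
\begin{enumerate}
\item[(i)] $I$ is null, and $Z_I\ge b$ or $-Z_I\ge b$.
\item[(ii)] $I$ is weak, and either $-Z_I\ge b$, or $K$ is weak and $-Z_K\ge b$, or $K$ is null and $s_{IK}Z_K\ge b$.
\item[(iii)] $U$ is strong and $X_U\le-b$.
\item[(iv)] $I$ and $U$ are weak, $U$ comes after $I$ and before $K$ (if $K$ exists), and $X_U\le-b$. In this case $X_I\ge c$ and $\rho_{IU}\ge1/4$.
\item[(v)] $I$ is weak, $X_I\ge c$, $K$ is null, and $-s_{IK}Z_K\ge b$.
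\end{enumerate}
Indeed, cases (i), (ii) and (v) cover $U\in\{I,K\}$, and an index $U$ after $K$ would put us in $E$.

For each list, (i) and (ii) involve at most two of the $2n$ variables $\pm Z_j$. Averaging over the list, their conditional probability given $X$ is at most $2Q(b)S(b)$. Here $S$ is an exceedance process of $(Z,-Z)$ with nonrandom weights. Let $G_1(b)$ be the conditional probability of (iii) or (iv), and $G_2(b)$ that of (v). By \eqref{eq-indep},
\begin{equation}\label{eq-split}
\{1-\mP(E\mid X)\}\,G^*\le2S^*+G_1^*+G_2^*.
\end{equation}

\paragraph{Step 3: bounding $G_1$.}
Condition on the list. For (iii), apply Lemma \ref{lem-shift} to the strong indices, with $d=c/10$ and $B=\mathbb R^n$.

For (iv), apply it to the weak indices after $I$ and before $K$, with $d=0$ and $B=\{y:y_I\ge c+b/4\}$. If (iv) holds with $U=u$, then $X+b\sigma_u\in B$. Also
\[
\mP(X\in B)\le Q(0.9c+b/4)\le e^{-cb/10}.
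\]
Thus $G_1$ satisfies the hypothesis of Lemma \ref{lem-sum} with $\delta=1/10$, and
\begin{equation}\label{eq-G1}
\mE G_1^*\le C\alpha^{0.19}.
\end{equation}

\paragraph{Step 4: bounding $G_2$.}
Let $\mathcal N$ be the set of null indices. If it is empty then $G_2=0$. In case (v), $K$ is the first null index, and given $I=i$ the first null index is uniform on $\mathcal N$. Hence
\[
G_2^*\le\sum_{i\text{ weak}}\mP(I=i)\one\{Z_i\ge0.9c\}\,T_i,\qquad
T_i=\sup_{b\ge c}\frac{\#\{j\in\mathcal N:-s_{ij}Z_j\ge b\}}{|\mathcal N|\,Q(b)} .
\]
When $Z_i>0$ we have $-s_{ij}Z_j\le-s_{ij}(Z_j-\rho_{ij}Z_i)$. So on this event $T_i\le T_i'$, where $T_i'$ is the supremum of an exceedance process that is independent of $Z_i$. Proposition \ref{prop-cross} gives $\mP(T_i'\ge y)\le C/y$, and therefore
\[
\mE\min(T_i',\alpha^{-2})\le C\log(1/\alpha).
\]
Moreover, every $T_i$ is at most twice the supremum of the equally weighted exceedance process of $(\pm Z_j)_{j\in\mathcal N}$. So $\max_iT_i\le\alpha^{-2}$ outside an event of probability $C\alpha^2$. By Markov's inequality, for $\varepsilon>0$,
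\begin{equation}\label{eq-G2}
\mP(G_2^*\ge\varepsilon/\alpha)\le C\alpha^2+C\frac\alpha\varepsilon\,Q(0.9c)\log\frac1\alpha\le C\alpha^2+\frac{C\alpha^{1.8}}\varepsilon .
\end{equation}

\paragraph{Step 5: conclusion.}
Take $\varepsilon=\alpha^{1/12}$. By \eqref{eq-split}, the event \eqref{eq-G} implies at least one of
\[
\mP(E\mid X)\ge\varepsilon,\qquad G_1^*\ge\varepsilon/\alpha,\qquad G_2^*\ge\varepsilon/\alpha,\qquad S^*\ge(1-2\varepsilon)/\alpha .
\]
By \eqref{eq-E}, \eqref{eq-G1}, \eqref{eq-G2} and Markov's inequality, the first three have total probability at most $C\alpha^{1.19}/\varepsilon\le C\alpha^{13/12}$. By Proposition \ref{prop-cross}, the last has probability at most $\alpha+C\alpha^{13/12}$. \qed

\subsection{Proof of Theorem \ref{thm-half}}

Change the sign of every coordinate with $\theta_i\le0$. Then $\theta_i\ge0$ for all $i$, and $\cW'=\{i:X_i<0\}$. Now let $\cJ=\{i:X_i<c\}$, and define $G$ from $\cJ$ as before. Again $\bar\phi_{\cW'}=1$ implies $G^*\ge2/\alpha$.

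Choose $\delta\in(0,1/10]$ and $\beta>0$ with $2(1-\delta)^2/(1+r)>1+\beta$. For $i\ne j$, considering $\pm Z_i\pm Z_j$ gives
\[
\mP\big(|Z_i|\ge(1-\delta)c,\ |Z_j|\ge(1-\delta)c\big)\le4e^{-(1-\delta)^2c^2/(1+r)}\le C_r\alpha^{1+\beta}.
\]
Call $i$ weak if $0\le\theta_i\le\delta c$, and strong otherwise. Write $G=G_{\rm w}+G_{\rm s}$ by splitting the numerator of $G$ accordingly. The argument for case (iii) above, with $d=\delta c$, gives $\mE G_{\rm s}^*\le C_r\alpha^{1.9\delta}$.

Let $m$ be the number of weak indices. If $m=0$ then $G_{\rm w}=0$, so suppose $m\ge1$. Let $V$ be the number of weak indices with $|Z_i|\ge(1-\delta)c$. It counts every weak index outside $\cJ$, and every index that contributes to $G_{\rm w}(b)$ for some $b\ge c$. Since $\mE V(V-1)\le C_rm^2\alpha^{1+\beta}$, for $0<\varepsilon<1$ we have
\[
\mP\big(V\ge\max(2,\varepsilon m)\big)\le C_r\alpha^{1+\beta}/\varepsilon^2 .
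\]
Outside this event there are two possibilities. If $V\le1$, then either $G_{\rm w}^*=0$ or all weak indices lie in $\cJ$. If $V<\varepsilon m$, then $|\cJ|\ge(1-\varepsilon)m$. In both cases $G_{\rm w}^*\le S^*/(1-\varepsilon)$, where $S$ is the equally weighted exceedance process of the $-Z_i$ with $i$ weak. Consequently
\[
\mP(G^*\ge2/\alpha)\le\frac{C_r\alpha^{1+\beta}}{\varepsilon^2}+\frac{C_r\alpha^{1+1.9\delta}}{\varepsilon}+\mP\Big(S^*\ge\frac{(1-\varepsilon)(2-\varepsilon)}\alpha\Big).
\]
Take $\varepsilon=\alpha^{\kappa_r}$ with $\kappa_r=\min(\beta/3,\delta/2)$, and apply Proposition \ref{prop-cross}. \qed

\subsection{Proof of Proposition \ref{prop-cross}}\label{app-cross}

An exceedance process can only increase on $[1,\infty)$ if we drop the coordinates of variance zero, standardize the others, and raise the weights to total one. So in both proofs below we consider $Z_j=v_j^\top\Gamma$, with unit vectors $v_j$, a standard Gaussian vector $\Gamma$, and $\sum_jw_j=1$.

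The first step shows that high values of $S$ are rare even after summing over all dyadic ranges of thresholds. It adapts the first-crossing argument of Wei (2026, Theorem 2.1) for symmetric convex sets. Put $S_k=\sup\{S(b):2^k\le b\le2^{k+1}\}$.

\begin{lemma}\label{lem-dyadic}
There is an absolute constant $\lambda_0$ such that every exceedance process satisfies $\sum_{k\ge0}\mP(S_k\ge\lambda)\le C\lambda^{-1/2}$ for $\lambda\ge\lambda_0$.
\end{lemma}

\begin{proof}
For $a>0$ and $b\ge1$ define
\[
g_a(z)=\cosh(az)e^{-a^2/2},\qquad h_b(z)=(|z|-b+1/b)_+/m_b,
\]
where $m_b$ is chosen so that $\int h_b\varphi=1$. Put $L_a=\sum_jw_jg_a(Z_j)$ and $H_b=\sum_jw_jh_b(Z_j)$. These are even convex functions of $\Gamma$ with mean one. Since $Q(b-1/b)\le CQ(b)$, we have $m_b=2\int_{b-1/b}^\infty Q\le CQ(b)/b$. Hence $S(b)\le C_1H_b$ for an absolute constant $C_1$.

\emph{A bound on $L_a$.} We have $a\,\partial_aL_a=-(\Delta-\Gamma\cdot\nabla)L_a$. Gaussian integration by parts and the Poincar\'e inequality give
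\[
-a\frac{d}{da}\mE L_a^{1/2}=4\,\mE|\nabla L_a^{1/4}|^2\ge4\operatorname{Var}(L_a^{1/4}).
\]
Both $\mE L_a^{1/2}$ and $\mE L_a^{1/4}$ lie in $[0,1]$. So by Chebyshev's inequality, for $\tau\ge16$,
\begin{equation}\label{eq-L}
\int_0^\infty\mP(L_a>\tau)\frac{da}a\le\frac1{4(\tau^{1/4}-1)^2}\le\tau^{-1/2}.
\end{equation}

\emph{Comparisons.} Let $B$ be an event whose complement is symmetric and convex in $\Gamma$. By Anderson's theorem, $\mP(B\mid Z_j=z)$ is a nondecreasing function of $|z|$. The law of $|z|$ under the density $h_b\varphi$ increases with $b$ in likelihood ratio order. Therefore $\mE[H_b;B]$ is nondecreasing in $b$.

The mean distance of $|z|$ from $b$ under $h_b\varphi$ is at most $3$, and its mean distance from $a$ under $g_a\varphi$ is at most $1$. Independent draws from these two laws are thus ordered like $a$ and $b$, except with probability at most $4/|a-b|$. It follows that for $a\in[2^{k-2},2^{k-1}]$,
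\[
\mE[L_a;B]\le\mE[H_{2^k};B]+8\cdot2^{-k},\qquad
\mE[H_{2^{k+1}};B]\le\mE[L_{16a};B]+2\cdot2^{-k}.
\]

\emph{First crossing.} Fix such an $a$ and a grid $2^k=b_1<\dots<b_p=2^{k+1}$. Let $B_0=\{L_a>\tau\}$ and $B_i=B_{i-1}\cup\{H_{b_i}>2\tau\}$. All these events have symmetric convex complements. With $b_0=b_1$,
\[
2\tau\,\mP(B_i\setminus B_{i-1})\le\mE[H_{b_i};B_i]-\mE[H_{b_i};B_{i-1}]\le\mE[H_{b_i};B_i]-\mE[H_{b_{i-1}};B_{i-1}].
\]
Sum over $i$ and write $D(a)=\mE(L_a-\tau)_+\in[0,1]$. Then
\begin{align*}
2\tau\,\mP(B_p\setminus B_0)&\le\mE[L_{16a};B_p]-\mE[L_a;B_0]+10\cdot2^{-k}\\
&\le D(16a)-D(a)+\tau\,\mP(B_p\setminus B_0)+10\cdot2^{-k}.
\end{align*}
Since $H_b$ is continuous in $b$, refining the grid gives
\[
\mP(S_k>2C_1\tau)\le\mP(L_a>\tau)+\tau^{-1}\{D(16a)-D(a)+10\cdot2^{-k}\}.
\]
Integrate this over $[2^{k-2},2^{k-1}]$ against $da/(a\log2)$, and sum over $k$. The terms in $D$ telescope, and their partial sums are at most $4/\tau$. The lemma now follows from \eqref{eq-L}.
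\end{proof}

We turn to the proposition. If all correlations were nonnegative, raising one coordinate would raise the whole process, and a telescoping argument of the kind used by Benjamini and Yekutieli (2001) would give the bound $1/\lambda$. We bound the error that negative correlations cause in this argument.

\paragraph{Step 1: smoothing.}
Let $\eta=\lambda^{-1/12}$. Put $\xi_j=-\log Q(Z_j)$, which is standard exponential, and let $z(\cdot)$ be the inverse of $-\log Q$. Put $t_k=-\log Q(2^k)$, so that $1\le t_{k+1}-t_k\le C4^k$ for $k\ge0$. Define
\[
\psi(s)=\min\{1,(1+s/\eta)_+\}^4,\qquad
\Lambda(t)=e^t\sum_jw_j\psi(\xi_j-t),\qquad M(t)=\max_{t_1\le t'\le t}\Lambda(t').
\]
The one-sided derivatives of $\psi$ are at most $4\psi^{3/4}/\eta$, and they vanish for $s>0$. Also
\begin{equation}\label{eq-sand}
S(z(t))\le\Lambda(t)\le e^\eta S(z(t-\eta)).
\end{equation}

Let $F$ be continuously differentiable, equal to $0$ below $\lambda$ and to $1$ above $(1+\eta)\lambda$, with $0\le F'\le2/(\eta\lambda)$. Assume $\lambda\ge e^{t_1}$. Then $F(M(t_1))=0$, and $S\le\lambda$ on $[1,2]$. The function $M$ increases only where $\Lambda=M$, so
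\begin{equation}\label{eq-start}
\lambda\,\one\{S^*\ge(1+\eta)\lambda\}\le\int_{t_1}^\infty\Lambda(t)F'(M(t))M'(t)\,dt .
\end{equation}

For a given $u$, write $\rho_j=\rho_{uj}$ and $Z_j=Y_j+\rho_jZ_u$, where $Y$ is independent of $Z_u$. Holding $Y$ fixed, let $\Lambda(t;\xi)$ and $M(t;\xi)$ be the values obtained when $\xi_u=\xi$. Let $\nu(ds)=\psi(s)e^{-s}ds$, a measure on $(-\eta,\infty)$ of mass at most $e^\eta$. For every nonnegative function $H$ of $Z$, and $t\ge t_1$,
\begin{equation}\label{eq-tilt}
\mE[\Lambda(t)H]=\sum_uw_u\int\nu(ds)\,\mE_Y\big[H|_{\xi_u=t+s}\big].
\end{equation}
So the right side of \eqref{eq-start} has mean $\sum_uw_u\int\nu(ds)\,\mE_YV$, where
\[
V=\int_{t_1}^\infty F'(M(t;t+s))\,(\partial_tM)(t;t+s)\,dt .
\]
Here $\partial_t$ acts on the first argument only.

\paragraph{Step 2: telescoping.}
Fix $u$, $Y$ and $s$. Let $\Lambda^+$ be the part of $\Lambda$ coming from the $j$ with $\rho_j\ge0$. It is nondecreasing in $\xi$. Put $R_1=0$, and
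\[
R_k=\max_{t_1\le t'\le t_k}\Lambda^+(t';t_k+s)\qquad(k\ge2).
\]
The sequence $R_k$ is nondecreasing. For $k\ge1$ and $t\in[t_k,t_{k+1}]$, put
\[
N_k(t;\xi)=\max_{t_k\le t'\le t}\Lambda(t';\xi),\qquad n_k(t)=N_k(t;t+s).
\]
Then $R_k\le M(t;t+s)$. Wherever $\partial_tM>0$, the functions $M$ and $N_k$ agree at $t$ and to its right. At such points $n_k\ge R_k$ and $\partial_tM=\partial_tN_k$.

These functions are locally Lipschitz. By the theorems of Rademacher and Fubini, for almost every $s$ we have $n_k'=\partial_tN_k+\partial_\xi N_k$ for almost every $t$. Thus on $[t_k,t_{k+1}]$ the integrand of $V$ is at most
\[
\one\{n_k\ge R_k\}F'(n_k)\,n_k'+F'(n_k)\,(\partial_\xi N_k)_- ,
\]
where $y_-=\max(-y,0)$. The first term is the derivative of $F(\max(R_k,n_k))$. Its integral is at most $F(R_{k+1})-F(R_k)+B_k$, where $B_k$ is defined below. Hence
\begin{equation}\label{eq-V}
V\le1+\sum_{k\ge1}(A_k+B_k),
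\end{equation}
with
\[
A_k=\int_{t_k}^{t_{k+1}}F'(n_k)(\partial_\xi N_k)_-\,dt,\qquad
B_k=\big[F(n_k(t_{k+1}))-F(R_{k+1})\big]_+ .
\]

\paragraph{Step 3: the negatively correlated coordinates.}
Let $S^Y$ be the exceedance process of $Y$. For integers $k\ge1$ and $m\ge0$ define
\[
D_{k,m}=\sup_{2^{k-1}\le b\le2^{k+1}}S^Y(b+m2^{-k-1}),\qquad
\Delta_k=\sum_{m\ge0}e^{-m/16}D_{k,m}^{1/4}\one\{D_{k,m}\ge\lambda_0\}.
\]
Fix $m$. The interval of arguments in $D_{k,m}$ has endpoints in ratio at most $4$, and its left endpoint is within a factor $2$ of $\max(2^{k-1},m2^{-k-1})$. So each such interval meets boundedly many dyadic intervals, and each dyadic interval is met for boundedly many $k$. Lemma \ref{lem-dyadic} then gives $\sum_k\mP(D_{k,m}\ge y)\le Cy^{-1/2}$ for $y\ge\lambda_0$. Integrating this tail bound yields
\begin{equation}\label{eq-Delta}
\sum_k\mE\Delta_k\le C .
\end{equation}

Now let $t_k\le t'\le t\le t_{k+1}$ and $\xi=t+s$. Then $Z_u\ge2^{k-1}$, and $b=z(t'-\eta)$ lies in $[2^{k-1},2^{k+1}]$. Write $\psi_j=\psi(\xi_j-t')$ and $J_m=\{j:\rho_j<0,\ 4^k|\rho_j|\ge m\}$. If $j\in J_m$ and $\psi_j>0$, then $Y_j=Z_j+|\rho_j|Z_u\ge b+m2^{-k-1}$. Since $Q(b+m2^{-k-1})\le e^{-m/4}Q(b)$,
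\begin{equation}\label{eq-K}
K_m:=e^{t'}\sum_{j\in J_m}w_j\one\{\psi_j>0\}\le e^{1-m/4}D_{k,m}.
\end{equation}

Put $\chi_k(t)=\one\{\lambda\le n_k(t)\le3\lambda\}$. To bound $A_k$, note that $\partial\xi_j/\partial\xi=\rho_j\,\mu(Z_j)/\mu(Z_u)$. Where $\psi$ has a nonzero derivative at $\xi_j-t'$, we have $Z_j\le2^{k+1}$, and so $\mu(Z_j)/\mu(Z_u)\le5$. Take $t'$ to be a maximizer in the definition of $N_k$. Then $\partial_\xi N_k$ is at least the right derivative of $\Lambda(t';\cdot)$, whence
\[
(\partial_\xi N_k)_-\le\frac{20}\eta\,e^{t'}\sum_{j:\rho_j<0}w_j|\rho_j|\psi_j^{3/4}
\le\frac{20}{\eta4^k}\sum_{m\ge0}e^{t'}\sum_{j\in J_m}w_j\psi_j^{3/4}.
\]
The $m$th term of the last sum is at most $K_m$. By H\"older's inequality it is also at most $\Lambda(t')^{3/4}K_m^{1/4}$, and $\Lambda(t')=n_k\le2\lambda$ when $F'(n_k)\ne0$. Use the first bound if $D_{k,m}<\lambda_0$, and the second otherwise. With \eqref{eq-K}, this gives
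\begin{equation}\label{eq-A}
A_k\le\frac C{\eta^2}\Big\{\frac1{\lambda4^k}\int_{t_k}^{t_{k+1}}\chi_k(t)\,dt+\lambda^{-1/4}\Delta_k\Big\}.
\end{equation}

For $B_k$, the bound \eqref{eq-K} with $m=0$ shows that $n_k(t_{k+1})\le R_{k+1}+eD_{k,0}$. Hence $B_k\le\min\{1,2eD_{k,0}/(\eta\lambda)\}$. If $B_k>0$, then $n_k(t_{k+1})>\lambda$ and $R_{k+1}<2\lambda$. If in addition $D_{k,0}<\lambda_0$, then $\chi_k(t_{k+1})=1$, provided $\lambda\ge e\lambda_0$. Using $\min(1,y)\le y^{1/4}$ when $D_{k,0}\ge\lambda_0$, we obtain
\begin{equation}\label{eq-B}
B_k\le\frac C\eta\Big\{\frac{\chi_k(t_{k+1})}\lambda+\lambda^{-1/4}\Delta_k\Big\}.
\end{equation}

\paragraph{Step 4: averaging.}
Let $t\in[t_k,t_{k+1}]$, and let $N_k(t)=\max_{t_k\le t'\le t}\Lambda(t')$, computed from the original vector $Z$. By \eqref{eq-tilt} and \eqref{eq-sand},
\[
\sum_uw_u\int\nu(ds)\,\mE_Y\chi_k(t)=\mE\big[\Lambda(t);\ \lambda\le N_k(t)\le3\lambda\big]\le3\lambda\,\mP\big(\max(S_{k-1},S_k)\ge\lambda/e\big).
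\]
By Lemma \ref{lem-dyadic}, the right sides sum over $k$ to at most $C\lambda^{1/2}$. Combining this with \eqref{eq-start}, \eqref{eq-V}, \eqref{eq-Delta}, \eqref{eq-A} and \eqref{eq-B},
\[
\lambda\,\mP\big(S^*\ge(1+\eta)\lambda\big)\le e^\eta+C\eta^{-2}(\lambda^{-1/2}+\lambda^{-1/4})\le1+C\lambda^{-1/12}.
\]
Renaming $(1+\eta)\lambda$ as $\lambda$ completes the proof. \qed

\subsection{Proof of Proposition \ref{prop-limits}}

(a) Let $\theta=0$ and $X_1=\dots=X_n$. All $p$-values equal one uniform variable $x$ and all signs agree, so \eqref{eq-goal} fails whenever $\phi_{[n]}=1$. Fisher's test rejects when $-2n\log x$ exceeds the $1-\alpha$ quantile of $\chi^2_{2n}$. The probability of this tends to $1/e$ as $n\to\infty$. The modified Simes test rejects whenever $x\le1/2$, once $n\ge\max(3,1/\alpha)$.

(b) Let all means equal $t>0$. Put $q=Q(t+c)$, $p=Q(t-c)$ and $n=\lfloor(1-p+q)/q\rfloor$. Choose disjoint events $B_0,B_1,\dots,B_n$ with $\mP(B_0)=p-q$ and $\mP(B_i)=q$ for $i\ge1$. Construct $X_i\sim N(t,1)$ so that $|X_i|<c$ on $B_0$, $X_i\le-c$ on $B_i$, and $X_i\ge c$ elsewhere. On $B_i$, $i\ge1$, every $p$-value is at most $\alpha$, so every local test rejects and $\ell^-(\{i\})=1$. The error probability is at least $nq\ge1-p$, which tends to one as $t\to\infty$. \qed

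\subsection{Proof of Proposition \ref{prop-AP}}

Let all means equal $t>0$. Suppose that $X_u<-c$ and all other coordinates are positive. Then AP tests the positive orthant with the single $p$-value $x_u<\alpha$, rejects it, and wrongly reports $n^-([n])+n^0([n])\ge1$. These $n$ events are disjoint. As $t\downarrow0$, the probability of each tends to
\[
\frac\alpha2\,\mP(Z_j>0\text{ for all }j\ne u\mid Z_u<-c).
\]
Since $\rho<0$, the conditional probability tends to one as $c\to\infty$. \qed

\subsection{Proof of Proposition \ref{prop-indep}}

As in the proof of Theorem \ref{thm-half}, assume $\theta_i\ge0$ and $\cW'=\{i:X_i<0\}$. The density $\varphi(y-\theta_i)$ is the sum of $\varphi(|y|+\theta_i)$ and a nonnegative function supported on $y>0$. Generate the $X_i$ independently from these mixtures, and let $\mathcal M$ be the set of indices drawn from the first component.

Given $\mathcal M$, the variables $X_i$, $i\in\mathcal M$, are independent and symmetric. Their $p$-values are stochastically at least uniform, because $\varphi(y+\theta_i)/\varphi(y)$ is nonincreasing. By symmetry, $\cW'$ is a uniformly random subset of $\mathcal M$, independent of all the $p$-values. So $\cW'$ and $\cW''=\mathcal M\setminus\cW'$ are exchangeable given $\mathcal M$ and the $p$-values.

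If either set is rejected by closed testing, then $\phi_{\mathcal M}=1$. Therefore
\[
2\,\mP(\bar\phi_{\cW'}=1)=\mE[\bar\phi_{\cW'}+\bar\phi_{\cW''}]\le\mE\phi_{\mathcal M}+\mE[\phi_{\cW'}\phi_{\cW''}]\le\alpha+\alpha^2 .
\]
The last step holds because, given $\mathcal M$ and $\cW'$, each of the three tests has level $\alpha$, and $\phi_{\cW'}$ and $\phi_{\cW''}$ depend on disjoint sets of independent $p$-values. \qed

\end{document}
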